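\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1. }}{\hfill$\Box$\par\medbreak}
\newcommand{\RL}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Exact monotonicity of entropy\\ in the discrete central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be the sum of $n$ independent copies of a nonconstant discrete real random variable with finite entropy. We prove that $H(S_n)-\log\sqrt n$ is eventually strictly increasing, with no moment, lattice or shape assumptions. The time from which this holds is bounded in terms of the largest atom alone. For lazy random walks and compound Poisson processes, it suffices that the expected number of jumps exceed an absolute constant. The method also gives the dimensional form of the result in any abelian group, and an entropy power inequality with no error term for compound Poisson laws of large rate.
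\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed (i.i.d.) real random variables, with partial sums $S_n$. When $X$ has variance $\sigma^2<\infty$ and finite differential entropy $h(X)$, Barron~\cite{barron} proved that $h(S_n)-\log\sqrt n$ tends to the Gaussian value $\frac12\log(2\pi e\sigma^2)$. (Logarithms are natural.) Artstein, Ball, Barthe and Naor~\cite{abbn} then solved Shannon's problem by showing that this sequence increases. Together, the two results make the central limit theorem (CLT) an instance of the second law of thermodynamics.

For discrete $X$, with Shannon entropy $H$ in place of $h$, the first of these results has a complete counterpart. If $X$ has a lattice distribution with maximal span $\ell$ and finite variance, then,
\begin{equation}\label{eq:clt}
H(S_n)-\log\frac{\sqrt n}{\ell}\to\frac12\log(2\pi e\sigma^2).
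\end{equation}
Gavalakis and Kontoyiannis~\cite{gk} gave an information-theoretic proof of~\eqref{eq:clt}; see also Takano~\cite{takano}. This paper concerns the second result, that is, the sign of,
$$\Delta_n:=H(S_{n+1})-H(S_n)-\frac12\log\frac{n+1}{n}.$$

Two parameters appear in the answer. One is the largest atom, $p=\max_x\PP(X=x)$. The other is the Kolmogorov distance of $X$ from the Gaussian family,
$$\delta=\inf_{Z\ {\rm Gaussian},\ \Var Z>0}\ \sup_x|\PP(X\le x)-\PP(Z\le x)|.$$
Note that $\delta\ge p/2>0$ for every discrete $X$.

\begin{theorem}[Entropy monotonicity]\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds for every nonconstant discrete real random variable $X$ with finite entropy. If,
\begin{equation}\label{eq:threshold}
n\ge C\max\Big\{\frac1{1-p},\,\delta^{-C}\Big\},
\end{equation}
then $\Delta_n\ge n^{-C/\delta^2}$, and in particular,
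$$H(S_{n+1})-\log\sqrt{n+1}>H(S_n)-\log\sqrt n.$$
Under the sole assumption $n\ge C/(1-p)$, we have $\Delta_n\ge-\exp(-n^c)$.
\end{theorem}

Since every countable torsion-free abelian group embeds in $\RL$, the theorem holds in all torsion-free abelian groups, with $p/2$ in place of $\delta$. The threshold is insensitive to the tails of $X$ and to the arithmetic of its support. For instance, if $X$ is uniform on $\{0,1,M\}$, then monotonicity holds from a time independent of $M$, although the convergence in~\eqref{eq:clt} is arbitrarily slow for large integers $M$.

The first term in~\eqref{eq:threshold} has the right order. If $X\sim{\rm Bern}(q)$ and $nq\le1/10$, comparison with the geometric law of mean $1/10$ gives $H(S_n)<\frac12\log2$. Hence $H(S_{n+1})-H(S_n)\le H(S_n)/n<\frac12\log(1+1/n)$, and $\Delta_n<0$. We do not know whether the second term is needed. It matters only when $X$ itself is already close to a Gaussian.

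For lattice $X$ with finite variance, write $D(S_n)$ as in~\cite{gk} for the relative entropy between $S_n$ and the Gaussian with the same mean and variance, rounded down to the lattice of $S_n$.

\begin{corollary}[Monotone discrete entropic CLT]\label{cor:clt}
For every nonconstant lattice random variable with finite variance, the sequence in~\eqref{eq:clt} is eventually strictly increasing, and $D(S_n)$ eventually decreases strictly to zero.
\end{corollary}

\begin{corollary}[Universal thresholds]\label{cor:levy}
There is an absolute constant $C$ such that, for random variables of finite entropy in any torsion-free abelian group:

{\rm(i)} If $\PP(X=0)\ge1/2$, then $\Delta_n>0$ whenever $n\PP(X\ne0)\ge C$.

{\rm(ii)} If $\{Y_t\}$ is a compound Poisson process whose nonzero jumps occur at rate $\lambda$, then $H(Y_t)-\log\sqrt t$ is strictly increasing for $t\ge C/\lambda$.
\end{corollary}

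In higher rank the constant $1/2$ improves, as it does in $\RL^d$.

\begin{theorem}[Dimensional monotonicity]\label{thm:rank}
Let $X$ be a discrete random variable of finite entropy in an abelian group. If the differences of points in its support generate a subgroup of rank at least $d\ge1$, then $H(S_n)-\frac d2\log n$ is eventually strictly increasing.
\end{theorem}

\noindent
{\bf Paper outline and proof ideas.}
After Gaussian noise of variance $u$ is added to $S_n$, continuous methods apply. The difficulty is to remove the noise at a cost smaller than $\Delta_n$, which can decay like an arbitrarily high power of $1/n$. In Section~\ref{sec:heat} we construct a corrected entropy increment $F(u)$ that is nonincreasing in $u$. It exceeds its Gaussian value by a remainder that is small only if $S_n$ is nearly Gaussian. In Section~\ref{sec:noise} we show that, when $S_n$ contains many small Bernoulli steps, $F$ is extremely close to a polynomial whose value at $u=0$ is at most the discrete entropy increment. Markov's inequality for polynomials then carries the monotonicity of $F$ down to $u=0$. Section~\ref{sec:main} combines these facts. A large remainder absorbs the cost of a crude removal of the noise. A small remainder $\eps$ forces $S_n$ to contain so many small steps that the cost falls faster than any power of $\eps+1/n$. Section~\ref{sec:epi} proves the entropy power inequality stated at the end of this Introduction.

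\medskip

The closest earlier work is that of Sharma, Das and Muthukrishnan~\cite{sdm}, who built on the study of symmetric binomials by Harremo\"es and Vignat~\cite{hv}. They showed that $\Delta_n\ge0$ for Bernoulli summands beyond an explicit threshold. For lattice laws with finite moments, they deduced the same inequality for $n$ beyond an unspecified, law-dependent threshold from Knessl's asymptotic expansion~\cite{knessl}. That argument gives no uniformity, and it is not available under the finite variance hypothesis of~\eqref{eq:clt}, let alone for general discrete laws.

A different regime was proposed by Tao~\cite{tao}, who conjectured that $\Delta_n\ge-o(1)$ when $n$ is fixed and $H(X)\to\infty$, and proved this for $n=1$. The conjecture was read in~\cite{gk} as an approximate monotonicity statement for~\eqref{eq:clt}. It was proved under log-concavity assumptions in~\cite{gav,fgr}, and in general by Liu~\cite{liu}. These results do not determine the sign of $\Delta_n$. Conversely, Theorem~\ref{thm:main} says nothing about small $n$.

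\medskip

\noindent
{\bf An exact entropy power inequality.}
The linear form of Shannon's entropy power inequality (EPI) states that, for independent continuous $X,Y$ and weights $\alpha,\beta>0$ with $\alpha+\beta=1$,
$$h(X+Y)\ge\alpha h(X)+\beta h(Y)+\tfrac12H(\alpha,\beta),$$
where $H(\alpha,\beta)=-\alpha\log\alpha-\beta\log\beta$. Discrete versions with an error that vanishes at high entropy are given in~\cite{tao,wang,egk}. For compound Poisson laws no error is needed, whatever the two jump distributions.

\begin{theorem}[Exact discrete EPI]\label{thm:epi}
There is an absolute constant $C$ with the following property. Let $X,Y$ be independent compound Poisson random variables of finite entropy in a torsion-free abelian group, and let $\lambda$ be the sum of their rates of nonzero jumps. If $\alpha,\beta>0$, $\alpha+\beta=1$ and $\lambda\ge C(\alpha\beta)^{-C}$, then:
$$H(X+Y)\ge\alpha H(X)+\beta H(Y)+\tfrac12H(\alpha,\beta).$$
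\end{theorem}

Taking $\alpha,\beta$ proportional to $e^{2H(X)},e^{2H(Y)}$ shows that $e^{2H(X+Y)}\ge e^{2H(X)}+e^{2H(Y)}$ as soon as $\lambda\ge C'e^{C'|H(X)-H(Y)|}$, with $C'$ absolute. We have not been able to remove the dependence on the weights.

\section{Entropy and Fisher information under Gaussian noise}\label{sec:heat}

From now on, $C,c$ denote positive absolute constants that may change from line to line, and all discrete random variables have finite entropy. Mutual information is written $I(\cdot\,;\cdot)$ and relative entropy $D(\cdot\|\cdot)$. For independent $S,T$ we have $H(S+T)-H(S)=I(T;S+T)$, so by data processing $H(S_n)$ is concave in $n$~\cite{kv}.

For the sake of Theorem~\ref{thm:rank}, we allow values in $\RL\times\Gamma$, where $\Gamma$ is a countable abelian group. Densities are with respect to the product of Lebesgue and counting measure. Noise, derivatives and dilations act on the real coordinate only.

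Let $W_u\sim N(0,u)$, with density $\gamma_u$, be independent of everything else. For a discrete $S$, let $g$ be the density of $S+W_u$ and $\rho=g'/g$ its score. With $\rho$ and its derivatives evaluated at $S+W_u$, put,
$$h_S(u)=h(S+W_u),\quad J_S(u)=\E\rho^2,\quad V_S(u)=\Var(\rho'),\quad R_S(u)=\int_u^\infty tV_S(t)\,dt.$$
The quantities $uJ_S(u)$ and $R_S(u)$ are invariant under $(S,u)\mapsto(aS,a^2u)$. We have $\rho=-\E[W_u|S+W_u]/u$. More generally, up to sign and an additive term $-1/u$ when $j=1$, the derivative $\rho^{(j)}$ is the $(j+1)$th conditional cumulant of $W_u/u$. So, whatever the law of $S$,
\begin{equation}\label{eq:mom}
0<uJ_S(u)\le1,\qquad\|\rho^{(j)}\|_{L^4}\le Cu^{-(j+1)/2},\quad j=0,1,2.
\end{equation}
We use the standard identities (see, e.g.,~\cite{gsv,villani}),
\begin{equation}\label{eq:heat}
h_S'=\tfrac12J_S,\qquad\E\rho'=-J_S,\qquad J_S'=-\E(\rho')^2=-J_S^2-V_S.
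\end{equation}
They need no moment assumption: in integrated form they pass from finitely supported laws to all laws of finite entropy, by truncation and~\eqref{eq:mom}. By lower semicontinuity of the Fisher information, $uJ_S(u)\to1$ as $u\to\infty$. For real $S$, the minimum mean square error $m_S(u)=\E\Var(S|S+W_u)$ satisfies,
\begin{equation}\label{eq:mmse}
m_S(u)=u-u^2J_S(u),\qquad I(S;S+W_u)=h_S(u)-\tfrac12\log(2\pi eu)=\frac12\int_u^\infty\frac{m_S(t)}{t^2}\,dt.
\end{equation}

Our first lemma rests on the variance drop inequality behind~\cite{abbn,mb}. Here both sums receive the \emph{same} noise, and this produces a remainder. The quantity $V_S$ in the remainder also governs the concavity of the entropy power~\cite{villani}, and related quantities appear in~\cite{em}.

\begin{lemma}[A monotone functional]\label{lem:F}
Let $n<N\le3n/2$ and $\tau=1-n/N$. The function,
$$F(u)=h_{S_N}(u)-h_{S_n}(u)-\tfrac12\log\big(1-\tau uJ_{S_n}(u)\big),$$
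is nonincreasing. If $\bar S_n$ denotes the $\Gamma$-coordinate of $S_n$, then for all $u>0$:
$$F(u)\ge H(\bar S_N)-H(\bar S_n)+\frac12\log\frac Nn+\frac\tau8R_{S_n}(u).$$
\end{lemma}

\begin{pf}
Fix $u$. Let $\rho,J,V$ refer to $S_n$, and write $W=W_u$ and $x=uJ$. For each $n$-element set $A\subset\{1,\ldots,N\}$ let $\rho_A=\rho(W+\sum_{i\in A}X_i)$, and let $\bar\rho$ be the average of the $\rho_A$. Since $\E\rho_A=0$ and $\E W\rho_A=-uJ$, we can write,
$$\E[\rho_A|W]=-JW+r(W),$$
where $r$ is orthogonal to $1$ and $W$. Also $r'(W)=\E[\rho'+J|W]$, so expanding in Hermite polynomials gives $w:=\E r^2\le\frac u2\E(r')^2\le uV/2$.

The variance drop inequality~\cite{mb} says that the average, over all $n$-subsets $A$, of centred functions of $(X_i)_{i\in A}$ with common variance $v$ has variance at most $vn/N$. Applying it conditionally on $W$,
$$\E\big(\bar\rho-\E[\bar\rho|W]\big)^2\le(1-\tau)(J-uJ^2-w).$$
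Given $S_N+W$, both $\bar\rho$ and $-W/u$ have conditional mean equal to the score of $S_N+W$. Therefore, for any real $a$, by orthogonality,
$$uJ_{S_N}\le u\,\E\Big(a\bar\rho-(1-a)\frac Wu\Big)^2\le a^2(1-\tau)x(1-x)+\big(1-a(1-x)\big)^2+a^2\tau uw.$$
Take $a=1/(1-\tau x)\in[1,3/2]$. The first two terms on the right then add up to $x-a\tau x(1-x)$. By~\eqref{eq:heat},
$$2uF'(u)=uJ_{S_N}-x+a\tau\big(x(1-x)-u^2V\big)\le-a\Big(1-\frac a2\Big)\tau u^2V\le-\frac\tau4u^2V.$$
It remains to integrate. By data processing,
$$h_{S_N}(u)-h_{S_n}(u)=I(S_N-S_n;S_N+W_u)\ge H(\bar S_N)-H(\bar S_n),$$
and the last term of $F$ tends to $\frac12\log(N/n)$ as $u\to\infty$.
\end{pf}

Next we find a noise level that a given sum hardly notices. The first step, that a small entropy increment yields an almost period, is familiar from the theory of random walks; cf.~\cite{bdky}.

\begin{lemma}\label{lem:period}
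Let $S,T$ be independent, real and discrete, and let $p<1$ be the largest atom of $T$. If $H(S+T)-H(S)\le\eta(1-p)$, then there is a $y\ne0$ such that,
$$uJ_S(u)\le C\Big(\frac{\eta u}{y^2}+\frac{y^2}u\Big)^{1/3},\qquad u>0.$$
\end{lemma}

\begin{pf}
Let $q$ be the square root of the probability mass function of $S$, and let $T'$ be an independent copy of $T$. Relative entropy dominates the squared $L^2$ distance between square roots, and the mean minimises mean square distance. Hence,
\begin{equation}\label{eq:hell}
I(T;S+T)\ge\tfrac12\E\|q(\cdot-T)-q(\cdot-T')\|_2^2.
\end{equation}
As $\PP(T\ne T')\ge1-p$, some $y\ne0$ has $\|q(\cdot-y)-q\|_2^2\le2\eta$. Rescale so that $y=1$. By the Cauchy--Schwarz inequality, the laws of $S$ and $S+1$ are within $C\sqrt\eta$ in total variation. So the density $g$ of $S+W_u$ satisfies,
$$\E|\rho|=\|g'\|_1\le\|g(\cdot+1)-g\|_1+\|g''\|_1\le C(\sqrt\eta+1/u).$$
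Now use $\E\rho^2\le(\E|\rho|)^{2/3}(\E\rho^4)^{1/3}$ and~\eqref{eq:mom}.
\end{pf}

\begin{lemma}[Stability]\label{lem:stab}
Let $S$ be real and discrete, with $J_S(1)=1/2$ and $R_S(1)\le\eps$, where $0<\eps\le c$. Then for some $\mu\in\RL$:
$$\big|\E e^{i\theta(S-\mu)}-e^{-\theta^2/2}\big|\le C\eps^{1/8},\qquad|\theta|\le1.$$
\end{lemma}

\begin{pf}
We omit the subscript $S$. By~\eqref{eq:heat},
\begin{equation}\label{eq:ode}
(uJ)'=J(1-uJ)-uV\ge-uV,
\end{equation}
so $uJ(u)\ge1/3$ as long as $u\ge1$ and $\int_1^utV(t)dt\le1/6$. In this range the function $v=1/J-u$ has $v(1)=1$ and $0\le v'=V/J^2\le9u^2V$. Therefore,
\begin{equation}\label{eq:v}
1-uJ(u)=\frac{m(u)}u\le\frac{v(u)}u\le\frac1u+9\int_1^utV(t)\,dt.
\end{equation}
Under our hypothesis this holds for all $u\ge1$, and~\eqref{eq:mmse} gives,
$$2I(S;S+W_u)\le\frac{v(u)}u+\int_u^\infty\frac{v'(t)}t\,dt\le\frac1u+9\eps.$$
As in~\eqref{eq:hell}, $I(S;S+W_u)\ge\E[1-e^{-(S-S')^2/(8u)}]$ for an independent copy $S'$. Taking $u=r^2$ with $r=\eps^{-1/4}$, we get $\PP(|S-S'|>r)\le C\eps^{1/2}$. So there is an interval of length $2r$ such that the event $E$ that $S$ lies in it has $\PP(E^c)\le C\eps^{1/2}$. Translate $S$ so that $\E[S|E]=0$.

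Let $S^*$ have the law of $S$ given $E$. By~\eqref{eq:heat} and~\eqref{eq:mmse},
$$m_{S^*}'(u)=u^{-2}\,\E\big[\Var(S^*|S^*+W_u)^2\big]\le r^2u^{-2}m_{S^*}(u),$$
whence $m_{S^*}(u)\ge e^{-r^2/u}\Var(S^*)$. Also $\PP(E)m_{S^*}(u)\le m(u)\le1+9\eps u$. The choice $u=\eps^{-3/4}$ gives $\Var(S^*)\le1+C\eps^{1/4}$.

Let $Y=S+W_1$, so that $\E[Y^2;E]\le2+C\eps^{1/4}$, and let $\chi$ be $Y$ clipped to $[-\eps^{-1/8},\eps^{-1/8}]$. Then,
$$\E\chi^2\le2+C\eps^{1/4},\qquad\PP(\chi\ne Y)\le C\eps^{1/4},\qquad\E|\chi-Y\mathbb I_E|\le C\eps^{1/8}.$$
Integration by parts gives $\E\rho\chi=-\PP(\chi=Y)$, and therefore,
$$\E(\rho+\chi/2)^2=\tfrac12-\PP(\chi=Y)+\tfrac14\E\chi^2\le C\eps^{1/4}.$$
Hence $\E|2\rho+Y\mathbb I_E|\le C\eps^{1/8}$. Since $\E[\rho e^{i\theta Y}]=-i\theta\E e^{i\theta Y}$, the function $\varphi(\theta)=\E[e^{i\theta Y};E]$ satisfies $\varphi'=-2\theta\varphi+O(\eps^{1/8})$ on $[-1,1]$. Thus $\E e^{i\theta Y}=e^{-\theta^2}+O(\eps^{1/8})$ there, and we divide by $\E e^{i\theta W_1}$.
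\end{pf}

\section{Bernoulli sums and removal of the noise}\label{sec:noise}

We begin by replacing a weighted sum of random signs with a density whose logarithm has bounded derivatives on the whole line. The density is a truncated Hermite series plus a small floor.

\begin{lemma}\label{lem:kernel}
Let $K\ge C$ be an integer and $s=K^{-40}$. Let $B=\sum_id_i\xi_i$, where the $\xi_i$ are independent uniform signs, $\sum_id_i^2=1$ and $|d_i|\le s$. There is a smooth probability density $k$, with $0<k\le C$, such that,
$$|k^{(j)}|\le(CK^2)^jk\quad(1\le j\le2K),\qquad D(B+W_s\,\|\,k*\gamma_s)\le Ce^{-K}.$$
\end{lemma}

\begin{pf}
Write $e^{-\theta^2/2}\prod_i\cosh(d_i\theta)=\sum_ja_j\theta^j$ and $A=K^{20}$. Since $|\log\cosh z-z^2/2|\le|z|^4$ for $|z|\le1/2$, this function is bounded by $e$ on the disc $|\theta|\le A$. So $a_0=1$ and $|a_j|\le eA^{-j}$. Let $P(\theta)=\sum_{j\le K}a_j\theta^j$ and, with $Z\sim N(0,1)$, define,
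$$k_0(z)=\gamma_1(z)\,\E P(z+iZ).$$
As $\E(z+iZ)^j$ is the $j$th Hermite polynomial, $k_0$ is real on $\RL$ and has Fourier transform $P(i\theta)e^{-\theta^2/2}$. For complex $z$,
$$|\E P(z+iZ)-1|\le e\sum_{j=1}^K\Big(\frac{|z|+\sqrt K}A\Big)^j\le e\big(e^{K(|z|+\sqrt K)/A}-1\big).$$
This is at most $1/2$ for $|z|\le K+1$, and at most $Ce^{|z|}$ everywhere. Set,
$$\kappa(x)=\frac1{\pi\cosh x},\qquad\eta=e^{-K},\qquad k=\frac{k_0+\eta\kappa}{1+\eta}.$$
Let $x$ be real and $|z-x|\le1/K$, so that $|\kappa(z)|\le C\kappa(x)$. If $|x|\le K$, then $k_0(x)\ge\gamma_1(x)/2$ and $|k_0(z)|\le C\gamma_1(x)$. If $|x|>K$, then $|k_0(z)|\le\eta\kappa(x)/2$. In both cases $k(x)\ge\eta\kappa(x)/4$ and $|k(z)|\le Ck(x)$. Cauchy's estimate gives $|k^{(j)}|\le Cj!K^jk$, which proves the derivative bounds.

Let $f$ be the density of $B+W_s$ and $f_0=k_0*\gamma_s$. Then,
$$\|f-f_0\|_\infty\le\int\Big|\prod_i\cos(d_i\theta)-P(i\theta)e^{-\theta^2/2}\Big|e^{-s\theta^2/2}\,d\theta\le\eta^2.$$
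Indeed, for $|\theta|\le K$ the integrand is at most $C(K/A)^K$. For $|\theta|>K$ the term with $P$ is at most $Ce^{|\theta|-\theta^2/2}$. The product of cosines is at most $e^{-\theta^2/2}$ in absolute value for $|\theta|\le1/s$, and beyond that point we use the factor $e^{-s\theta^2/2}$.

Finally, $k*\gamma_s\ge c\eta\kappa$, $|k*\gamma_s-f_0|\le C\eta\kappa$, and $\int(f+|f_0|)/\kappa\le C$. Bounding the relative entropy by the $\chi^2$-distance,
$$D(f\|k*\gamma_s)\le\frac C\eta\Big(\|f-f_0\|_\infty\int\frac{f+|f_0|}\kappa+\eta^2\Big)\le C\eta,$$
as claimed.
\end{pf}

Call a discrete random variable $S$ in $\RL\times\Gamma$ \emph{$L$-smooth} if it is a sum of $n$ i.i.d.\ copies of some $X$ for which,
\begin{equation}\label{eq:smooth}
n\,\E\Big[|X-X'|^2\,;\ X-X'\in[-L^{-1/2},L^{-1/2}]\times\{0\}\Big]\ge1,
\end{equation}
where $X'$ is an independent copy of $X$. This property is retained when $L$ is decreased, and it implies that $aS$ is $L/a^2$-smooth for $a\ge1$. Such a sum contains a long weighted sum of signs, by a variant of the Bernoulli part decomposition used in~\cite{dm,gk}.

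\begin{proposition}[Polynomial approximation]\label{prop:poly}
Let $S$ be $L$-smooth with $L\ge C$, and let $T$ be discrete and independent of $S$. Put $K=\lfloor L^{1/100}\rfloor$, $s=K^{-40}$ and $t=K^{-10}$. There are polynomials $P,Q$ of degree less than $K$ such that,
$$Q(0)-P(0)\le H(S+T)-H(S),$$
and, on the interval $[s,t]$:
$$|h_S-P|+|h_{S+T}-Q|+|J_S-2P'|\le e^{-K/3}.$$
\end{proposition}

\begin{pf}
Take independent copies $X_i'$ of the summands $X_i$ of $S$, and let $\omega$ be the sequence of unordered pairs $\{X_i,X_i'\}$. Given $\omega$, the $X_i$ are independent and uniform on their pairs. Put $d_i=|X_i-X_i'|/2$ if $X_i-X_i'$ lies in the set in~\eqref{eq:smooth}, and $d_i=0$ otherwise. The $d_i^2$ are independent, are at most $1/(4L)$, and have total mean at least $1/4$. By the Chernoff bound, $\sum_id_i^2\ge1/16$ except with probability $e^{-cL}$.

When this holds, choose, as a function of $\omega$, a set of indices with $d_i>0$ over which $\sum d_i^2\in[1/16,1/8]$. Then $S=S^\circ+B$, where $B$ is the sum of the terms $\pm d_i$ over these indices, and $S^\circ,B$ are independent given $\omega$. Apply Lemma~\ref{lem:kernel} to $B$ standardised, and scale back. This gives a bounded positive density $k_\omega$ with $D(B+W_u\|k_\omega*\gamma_u)\le Ce^{-K}$ for all $u\ge s$, conditionally on $\omega$, and with,
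\begin{equation}\label{eq:der}
|k_\omega^{(j)}|\le K^{3j}k_\omega,\qquad j\le2K.
\end{equation}
On the exceptional event take $B=0$ and $k_\omega=\kappa$. Then~\eqref{eq:der} still holds, and the relative entropy is at most $C\log K$.

Let $g_0$ be the density of $S^\circ+\tilde B$ where, given $\omega$, $\tilde B$ has density $k_\omega$ and is independent of $S^\circ$. Let $g_u=g_0*\gamma_u$, let $f_u$ be the convolution of $g_u$ with the law of $T$, and define,
$$a(u)=-\E\log g_u(S+W_u),\qquad b(u)=-\E\log f_u(S+T+W_u),\qquad u\ge0.$$
The expectations are taken under the \emph{true} laws. By convexity and data processing for relative entropy,
\begin{equation}\label{eq:close}
0\le a(u)-h_S(u)\le Ce^{-K},\qquad0\le b(u)-h_{S+T}(u)\le Ce^{-K},\qquad u\ge s.
\end{equation}

The bounds~\eqref{eq:der} are preserved by translations and mixtures, so they hold for $g_u$ and $f_u$ for all $u\ge0$. By the heat equation, $|\partial_u^i\partial_x^lg_u|\le K^{3(2i+l)}g_u$ when $2i+l\le2K$. A derivative of $\log g_u$ of order $r$ is a combination of products of such ratios, with coefficients of total absolute value at most $r^r$. It follows that $a$ is finite for all $u\ge0$, and that,
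$$|a^{(j)}(u)|=\Big|\E\Big[\big(\partial_u+\tfrac12\partial_x^2\big)^j\log g_u\Big](S+W_u)\Big|\le(6j^2K^6)^j\le(6K^8)^j,\qquad1\le j\le K.$$
The same holds for $b$. Let $P,Q$ be the Taylor polynomials of $a,b$ at $0$, of degree $K-1$. Then $|a-P|$, $|b-Q|$ and $|a'-P'|$ are at most $e^{-K}$ on $[0,t]$.

On $[s,\infty)$ the function $a-h_S$ is $O(e^{-K})$, and its second derivative is $O(K^{80})$ by~\eqref{eq:mom} and~\eqref{eq:heat}. A difference quotient with step $e^{-K/2}$ gives $|a'-J_S/2|\le CK^{80}e^{-K/2}$. With~\eqref{eq:close}, this proves the approximation bound.

Lastly, for each possible value $y$ of $S+T$, the map $z\mapsto\PP(T=z)g_0(y-z)/f_0(y)$ is a probability mass function. Using it to bound $H(T|S+T)$ from above gives,
$$Q(0)-P(0)=\E\log\frac{g_0(S)}{f_0(S+T)}\le I(T;S+T)=H(S+T)-H(S),$$
which completes the proof.
\end{pf}

\begin{lemma}[Extrapolation]\label{lem:markov}
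Let $F$ be nonincreasing on $[s,t]$, and let $\Pi$ be a polynomial of degree at most $m$ with $|F-\Pi|\le\eta$ on $[s,t]$. If $0<s\le t/(4m^2)$, then $\Pi(0)\ge F(t)-2\eta$.
\end{lemma}

\begin{pf}
Let $M=\max_{[0,t]}|\Pi-F(t)|$. Markov's inequality~\cite{be} gives $|\Pi'|\le2m^2M/t$ on $[0,t]$, so $|\Pi-\Pi(s)|\le M/2$ on $[0,s]$. Hence $M\le F(s)-F(t)+\eta+M/2$, and,
$$\Pi(0)\ge\Pi(s)-M/2\ge F(s)-\eta-\big(F(s)-F(t)+\eta\big),$$
which is the claim.
\end{pf}

\begin{proposition}[Noise removal]\label{prop:remove}
If $S_n$ is $L$-smooth with $L\ge C$, and $N,F$ are as in Lemma~\ref{lem:F}, then:
$$H(S_N)-H(S_n)\ge F(1)-\exp(-L^c).$$
\end{proposition}

\begin{pf}
Apply Proposition~\ref{prop:poly} with $S=S_n$ and $T=S_N-S_n$, and let,
$$\Pi(u)=Q(u)-P(u)+\sum_{j=1}^K\frac{(2\tau uP'(u))^j}{2j}.$$
Its degree is at most $K^2$, and $\Pi(0)\le H(S_N)-H(S_n)$. Since $0\le\tau uJ_{S_n}(u)\le1/3$, we have $|F-\Pi|\le Ce^{-K/3}$ on $[s,t]$. Now use Lemma~\ref{lem:markov} and $F(t)\ge F(1)$.
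\end{pf}

\section{Monotonicity}\label{sec:main}

One more lemma is needed. It shows that a nearly Gaussian sum is smooth, and that a sum cannot be too close to a Gaussian unless its summands are.

\begin{lemma}\label{lem:root}
Suppose that $X$ is real, $n\ge C$, and $|\E e^{i\theta S_n}-e^{-\theta^2/2}|\le\zeta\le c$ for $|\theta|\le1$. Then:

{\rm(i)} $S_n$ is $L$-smooth with $L=c/(\zeta+1/n)$.

{\rm(ii)} $\delta\le C(k^{-1/2}+\zeta n^{2k})$ for every even integer $2\le k\le n$.
\end{lemma}

\begin{pf}
Taking continuous logarithms, we find,
\begin{equation}\label{eq:root}
\E e^{i\theta X}=e^{-\theta^2/(2n)}+O(\zeta/n),\qquad|\theta|\le1.
\end{equation}

(i) Let $Y=X-X'$ and $\zeta'=\zeta+1/n$. Then $n\E(1-\cos\theta Y)=\theta^2+O(\zeta')$ for $|\theta|\le1$. The identity $2(1-\cos x)^2=4(1-\cos x)-(1-\cos2x)$ gives $n\E(1-\cos\theta Y)^2=O(\zeta')$ for $|\theta|\le1/2$. Averaging over $\theta$, we get $n\E\min\{Y^4,1\}\le C\zeta'$. So, for $0<b\le1$,
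$$\frac14-C\zeta'\le n\E\Big(1-\cos\frac Y2\Big)\le\frac n8\E[Y^2;|Y|\le b]+\frac{C\zeta'}{b^2}.$$
This gives~\eqref{eq:smooth} when $b^2=1/L$ is a large enough multiple of $\zeta'$.

(ii) Put $a=k\sqrt n$, $U=a\sin(X/k)$ and $U_0=a\sin(Z/a)$, with $Z\sim N(0,1)$. For $j\le k$, the power $U^j$ is a combination of the $e^{ilX/k}$, $|l|\le k$, with coefficients of total absolute value $a^j$. By~\eqref{eq:root}, $|\E U^j-\E U_0^j|\le C\zeta a^k$. Also $\E U_0^k/k!\le\E Z^k/k!\le(e/k)^{k/2}$ and $\E|U_0-Z|\le C/a^2$. Taylor's theorem gives,
$$\big|\E e^{i\theta U}-e^{-\theta^2/2}\big|\le C\zeta a^k(e^{|\theta|}-1)+2(e\theta^2/k)^{k/2}+C|\theta|/a^2.$$
Esseen's inequality~\cite[XVI.3]{feller} bounds the Kolmogorov distance between $U$ and $Z$ by,
$$\frac C\Theta+C\int_{-\Theta}^\Theta\big|\E e^{i\theta U}-e^{-\theta^2/2}\big|\frac{d\theta}{|\theta|}.$$
With $\Theta=\sqrt k/2$, this is at most $C(k^{-1/2}+\zeta(ea)^k)$, and $ea\le n^2$.

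It remains to pass from $U$ to $\sqrt nX$. By~\eqref{eq:root}, $\PP(|X|>1)\le C\int_0^1\E(1-\cos\theta X)d\theta\le C/n$. If $|X|\le1$ and $|x|\le\sqrt k$, then $\sqrt nX\le x$ is equivalent to $U\le a\sin(x/a)$, and $|a\sin(x/a)-x|\le k^{-1/2}$. So $|\PP(\sqrt nX\le x)-\PP(Z\le x)|$ obeys the stated bound for $|x|\le\sqrt k$. By monotonicity and the Gaussian tail bound, it does so for all $x$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Assume that $\lambda=n(1-p)$ exceeds a large absolute constant. If $H(S_{n+1})-H(S_n)>1/n$, then $\Delta_n\ge1/(2n)$ and both conclusions hold. Otherwise Lemma~\ref{lem:period} applies with $\eta=1/\lambda$, and $s=y^2\sqrt\lambda$ satisfies $sJ_{S_n}(s)\le C\lambda^{-1/6}<1/2$. The function $uJ_{S_n}(u)$ is continuous and tends to $1$. A dilation of $X$ changes none of $p,\delta,\Delta_n$, so we may assume that $s<1$ and $J_{S_n}(1)=1/2$. Set,
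$$\eps=R_{S_n}(1).$$
This is positive, since otherwise $S_n+W_1$ would be Gaussian with variance $2$, and $S_n$ would not be discrete. Let $\eps_0$ be a small absolute constant, chosen before the lower bound on $\lambda$.

Suppose first that $\eps>\eps_0$. Take $N=n+1$ in Lemma~\ref{lem:F}. By data processing,
$$H(S_{n+1})-H(S_n)\ge h_{S_{n+1}}(s)-h_{S_n}(s)\ge F(1)-\tau sJ_{S_n}(s).$$
Thus $\Delta_n\ge(\eps_0/8-C\lambda^{-1/6})/(n+1)\ge c/n$, and again both conclusions hold.

Now suppose that $\eps\le\eps_0$. By Lemma~\ref{lem:stab}, after a translation of $X$, Lemma~\ref{lem:root} applies with $\zeta=C\eps^{1/8}$. So $S_n$ is $L$-smooth with $L\ge c\min\{\eps^{-1/8},n\}$. If $\eps_0$ is small enough and $n$ is large enough, the error in Proposition~\ref{prop:remove} is therefore at most $\eps^2/288+\exp(-n^c)$.

This error need not be small compared with $1/n$, so we spread it over $m=1+\lfloor\eps n/6\rfloor$ steps. Take $N=n+m\le3n/2$, so that $\tau\ge2m/(3n)$. The concavity of $H(S_n)$, Proposition~\ref{prop:remove} and Lemma~\ref{lem:F} give,
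$$H(S_{n+1})-H(S_n)\ge\frac{H(S_N)-H(S_n)}m\ge\frac1{2m}\log\frac Nn+\frac\eps{12n}-\frac{\eps^2}{288m}-\exp(-n^c).$$
Averaging the inequality $\log(1+\frac1{n+j})\ge\log(1+\frac1n)-\frac j{n^2}$ over $0\le j<m$ shows that,
$$\frac1{2m}\log\frac Nn\ge\frac12\log\frac{n+1}n-\frac{m-1}{4n^2}.$$
Since $m-1\le\eps n/6\le m$, we conclude that,
\begin{equation}\label{eq:final}
\Delta_n\ge\frac\eps{48n}-\exp(-n^c).
\end{equation}
This proves the last assertion of the theorem.

For the first, assume~\eqref{eq:threshold} and use Lemma~\ref{lem:root}(ii), with $k$ an even integer of order $\delta^{-2}$ large enough that $Ck^{-1/2}\le\delta/2$. This gives $\zeta\ge c\delta n^{-2k}$, and so $\eps\ge n^{-C_1/\delta^2}$ for an absolute $C_1$. When the constant in~\eqref{eq:threshold} is large enough, $\exp(-n^c)\le n^{-C_1/\delta^2}/(96n)$, and the result follows from~\eqref{eq:final}.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:clt}]
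A lattice law with finite variance has finite entropy, so the first claim follows from Theorem~\ref{thm:main}. For the second, take $\ell=1$ and $\E X=0$. Put $b_n=1/(n\sigma^2)$, $a_n=b_nS_n$ and,
$$\Lambda(a,b)=\log\int_0^1e^{-at-bt^2/2}\,dt.$$
The rounded Gaussian gives mass $\gamma_{n\sigma^2}(x)e^{\Lambda(b_nx,b_n)}$ to the lattice point $x$, so,
$$D(S_n)=\tfrac12\log(2\pi en\sigma^2)-H(S_n)-\E\Lambda(a_n,b_n).$$
It is known that $D(S_n)\to0$~\cite{gk}, so it suffices to show that $\E\Lambda(a_n,b_n)$ eventually increases. The first and second derivatives of $\Lambda$ are bounded and continuous, with $\Lambda_b(0,0)=-1/6$ and $\Lambda_{aa}(0,0)=1/12$. Also,
$$a_{n+1}-a_n=b_{n+1}X_{n+1}-\frac{a_n}{n+1},\qquad b_{n+1}-b_n=-\frac{b_n}{n+1}.$$
Expand $\Lambda$ to second order around $(a_n,b_n)$. The term linear in $X_{n+1}$ has mean zero. Since $\E a_n=0$ and $S_n^2/n$ is uniformly integrable, $\E[a_n\Lambda_a(a_n,b_n)]=(\frac1{12}+o(1))b_n$. Therefore,
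$$\E\Lambda(a_{n+1},b_{n+1})-\E\Lambda(a_n,b_n)=\frac{-\frac1{12}+\frac16+\frac1{24}+o(1)}{\sigma^2n^2},$$
which is eventually positive.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:levy}]
Embed the group generated by the support in $\RL$. In~(i) we have $p=\PP(X=0)$ and $\delta\ge1/4$, so Theorem~\ref{thm:main} applies. For~(ii), take any $n\ge2\lambda t$ and $X=Y_{t/n}$. Then $\PP(X=0)\ge1/2$, and the probability of exactly one jump shows that $n\PP(X\ne0)\ge\lambda t/2$. By~(i), $H(Y_{qt})>H(Y_t)+\frac12\log q$ for all rational $q>1$, provided that $\lambda t\ge C$. As $H(Y_t)$ is nondecreasing in $t$, the weak inequality extends to real $q>1$. Inserting an intermediate rational ratio makes it strict.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:rank}]
Choose $\mathbb Z$-independent differences $y_1,\ldots,y_d$ of points in the support. Since $\RL^d$ is divisible, some homomorphism into $\RL^d$ maps them to the standard basis. A homomorphism cannot increase $H(S_{n+1})-H(S_n)=I(X_{n+1};S_{n+1})$, so we may replace $X$ by its image.

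Let $e_j(n)$ be the entropy increment of the walk formed by the last $j$ coordinates. For $j\ge2$, view this walk in $\RL\times\Gamma$ with $\Gamma\subset\RL^{j-1}$ countable. Two of its steps differ by $(1,0)$ with some probability $q_j>0$. After the real coordinate is dilated by $(q_jn)^{-1/2}$, its position at time $n$ is $q_jn$-smooth. Proposition~\ref{prop:remove} and Lemma~\ref{lem:F} give, for large $n$,
$$e_j(n)\ge e_{j-1}(n)+\frac12\log\frac{n+1}n-\exp\big(-(q_jn)^c\big).$$
By Theorem~\ref{thm:main}, $e_1(n)$ eventually exceeds $\frac12\log\frac{n+1}n$ by at least a fixed power of $1/n$. This absorbs the $d-1$ errors.
\end{pf}

\section{The entropy power inequality}\label{sec:epi}

Theorem~\ref{thm:epi} follows the same scheme, with the deficit in Stam's inequality in place of Lemma~\ref{lem:F}. Differentiating along the level lines of the sum, as in Step~2 below, is an idea from~\cite{bbn}.

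\medskip

\begin{pf}[Proof of Theorem~\ref{thm:epi}]
We may assume that $X,Y$ are real and that $\beta\le1/2$. Let $S=X+Y$ and suppose, for a contradiction, that,
$$\Phi_0:=\alpha I(Y;S)+\beta I(X;S)-\tfrac12H(\alpha,\beta)<0.$$
In particular, both mutual informations are at most $1/\beta$. Put $\hat X=X/\sqrt\alpha$, $\hat Y=Y/\sqrt\beta$ and,
\begin{align*}
\Phi(u)&=h_S(u)-\alpha h_{\hat X}(u)-\beta h_{\hat Y}(u)\\
&=h_S(u)-\alpha h_X(\alpha u)-\beta h_Y(\beta u)-\tfrac12H(\alpha,\beta).
\end{align*}
Add independent $N(0,u)$ noises $W,W'$ to $\hat X,\hat Y$, and add $\sqrt\alpha W+\sqrt\beta W'$ to $S$. Let $\rho_1,\rho_2,\rho$ be the three scores. Since $\rho$ is the conditional mean of $\sqrt\alpha\rho_1+\sqrt\beta\rho_2$ given the noisy sum,
\begin{equation}\label{eq:stam}
-2\Phi'(u)=\alpha J_{\hat X}+\beta J_{\hat Y}-J_S=\E\psi^2,\qquad\psi=\sqrt\alpha\rho_1+\sqrt\beta\rho_2-\rho.
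\end{equation}
Thus $\Phi$ is nonincreasing, and it tends to $0$ by~\eqref{eq:mmse}.

\smallskip
\emph{Step 1: $\Phi$ is small.} One of $X,Y$ has rate at least $\lambda/2$. Split it into at least $\lambda/2$ i.i.d.\ compound Poisson pieces, each of rate between $1/2$ and $1$. Each piece $T$ has largest atom at most $1-c$, and $I(T;S)\le2/(\beta\lambda)$ by independence. Apply Lemma~\ref{lem:period} to $S-T$ and $T$ with $\eta=C/(\beta\lambda)$, and note that $J_S\le J_{S-T}$. With $s_0=y^2/\sqrt\eta$, we get $uJ_S(u)\le C\beta^{-1/2}\lambda^{-1/6}$ on $[\beta s_0,s_0]$. By data processing,
$$I(Y;S)\ge h_S(\alpha s_0)-h_X(\alpha s_0),\qquad I(X;S)\ge h_S(\beta s_0)-h_Y(\beta s_0).$$
Hence, by the hypothesis on $\lambda$,
$$\Phi(s_0)\le\Phi_0+h_S(s_0)-h_S(\beta s_0)\le\lambda^{-1/7}.$$
After a dilation we may assume that $s_0<1$ and $J_S(1)=1/4$. Fix any $\eps$ with $\Phi(1)<\eps\le2\lambda^{-1/7}$. If the constant in the theorem is large enough, then $\eps$ is as small as we wish and $\beta\ge\eps^{1/500}$.

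\smallskip
\emph{Step 2: moderate noise.} The operator $\partial=\sqrt\beta\,\partial_W-\sqrt\alpha\,\partial_{W'}$ annihilates $\rho$, so $\partial\psi=\sqrt{\alpha\beta}\,\phi$, where $\phi=\rho_1'-\rho_2'$. Gaussian integration by parts and~\eqref{eq:mom} give,
$$\sqrt{\alpha\beta}\,\E\phi^2=\E\Big[\psi\Big(\frac{\sqrt\beta W-\sqrt\alpha W'}u\,\phi-\partial\phi\Big)\Big]\le Cu^{-3/2}(\E\psi^2)^{1/2}.$$
By independence, $\E\phi^2=V_{\hat X}+V_{\hat Y}+(J_{\hat X}-J_{\hat Y})^2$. Since $\int_1^\infty\E\psi^2du\le2\eps$, the Cauchy--Schwarz inequality yields,
\begin{equation}\label{eq:mid}
\int_1^{\eps^{-2}}u\big[V_{\hat X}+V_{\hat Y}+(J_{\hat X}-J_{\hat Y})^2\big]du\le C\Big(\frac{\eps\log(1/\eps)}\beta\Big)^{1/2}\le\eps^{1/3}.
\end{equation}
Let $U$ stand for either $\hat X$ or $\hat Y$. By~\eqref{eq:stam}, \eqref{eq:mid} and the bound $|J_S'|\le C$ on $[1,2]$, we have $uJ_U(u)\in[1/5,1/3]$ for some $u\in[1,2]$. From there, \eqref{eq:ode} and~\eqref{eq:mid} show that $uJ_U(u)$ stays above $1/6$ and reaches $1/2$ at some $u_U\in[1,C]$. Then~\eqref{eq:v}, rescaled, gives,
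\begin{equation}\label{eq:M}
1-uJ_U(u)\le C\eps^{1/3},\qquad\eps^{-1}\le u\le\eps^{-2}.
\end{equation}

\smallskip
\emph{Step 3: large noise.} Let $r=1/\eps$. By~\eqref{eq:heat} and scaling,
$$h_{\hat X}(r)-h_X(r)=\frac12\int_r^{r/\alpha}\big(1-uJ_{\hat X}(u)\big)\frac{du}u,$$
and similarly for $Y$. So by~\eqref{eq:M},
$$\alpha\big[h_S(r)-h_X(r)\big]+\beta\big[h_S(r)-h_Y(r)\big]\le\Phi(r)+C\eps^{1/3}\le C\eps^{1/3}.$$
Both brackets are nonnegative. If $X'$ is an independent copy of $X$, data processing gives $h_{X+X'}\le h_{X+X'+Y}\le2h_S-h_Y$. Therefore $h_{X+X'}(r)-h_X(r)\le C\eps^{1/3}/\beta$. Write $X$ as a sum of two i.i.d.\ halves, and apply Lemma~\ref{lem:F} with $n=2$, $N=3$. As the last term of $F$ is at most $\frac12\log\frac32$, we obtain,
$$R_{\hat X}(r/\alpha)=R_X(r)\le24\big[h_{X+X'}(r)-h_X(r)\big]\le C\eps^{1/3}/\beta.$$
The same argument bounds $R_{\hat Y}(r/\beta)$. With~\eqref{eq:mid}, this shows that $R_U(u_U)\le\eps^{1/4}$.

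\smallskip
\emph{Step 4: removing the noise.} The variable $U/\sqrt{u_U}$ is a sum of arbitrarily many i.i.d.\ terms. By Lemmas~\ref{lem:stab} and~\ref{lem:root}(i) it is $c\eps^{-1/32}$-smooth. Consequently $X^*=X/\sqrt\beta$ and $Y^*=Y/\sqrt\beta$ are both $L$-smooth with $L=\eps^{-1/40}$. Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be the polynomials given by Proposition~\ref{prop:poly} for the pairs $(X^*,Y^*)$ and $(Y^*,X^*)$, with $K,s,t$ as defined there. The polynomial,
$$\Pi(u)=\alpha\big[Q_1(u)-P_1(\alpha u)\big]+\beta\big[Q_2(u)-P_2(\beta u)\big]-\tfrac12H(\alpha,\beta),$$
has $\Pi(0)\le\Phi_0$. On $[s/\beta,t]$ it is within $e^{-K/3}$ of the nonincreasing function $\Phi(\beta u)$. Since $1/\beta\le\eps^{-1/500}\le(2K)^8$, we have $s/\beta\le t/(4K^2)$, and Lemma~\ref{lem:markov} gives,
$$\Phi_0\ge\Phi(\beta t)-2e^{-K/3}\ge\Phi(1)-\eps.$$
Letting $\eps$ decrease to $\Phi(1)$ gives $\Phi_0\ge0$, the required contradiction.
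\end{pf}

\end{document}
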